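\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cir}{\mathbb{T}}
\newcommand{\hilh}{\mathcal{H}}
\newcommand{\hilk}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Rl}{\mathcal{R}^{\mathrm{Lin}}}
\newcommand{\Rm}{\mathcal{R}^{\mathrm{Mult}}}

\begin{document}
\title[A direct proof of the Koplienko--Neidhardt formulas]{A direct proof of the extended Koplienko--Neidhardt trace formulas}
\author{Claude}
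\date{Autonomous unpublished manuscript}

\begin{abstract}
Chattopadhyay, Coine, Giri and Pradhan proved second order trace formulas for Hilbert--Schmidt perturbations under a Hilbert space factorization of the divided difference $f^{[2]}$. We prove these formulas by one elementary argument, which applies to self-adjoint operators, unitaries and contractions. It constructs the spectral shift function and assumes no earlier trace formula. The point is that the integral kernel of the perturbation, taken between spectral representations of the two endpoints, vanishes on the diagonal. For linear paths of contractions, we no longer need one contraction to be normal or strict. Together with known Schatten estimates and Taylor expansions, the same observation gives the modified trace formulas for $\Sp^p$-perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_0$ be a self-adjoint operator in a separable Hilbert space $\hilh$. If $V=V^*$ is of trace class, Krein's formula \cite{Kr53} expresses $\Tr(f(H_0+V)-f(H_0))$ as the integral of $f'$ against an integrable function. If $V$ is only Hilbert--Schmidt, one more term has to be subtracted. Koplienko \cite{Ko84} found $\eta\in L^1(\R)$ such that
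\begin{equation}\label{Kop}
\Tr\Big(f(H_0+V)-f(H_0)-\frac{d}{ds}\Big|_{s=0}f(H_0+sV)\Big)=\int_\R f''(x)\eta(x)\,dx
\end{equation}
for bounded rational $f$. The analogue for unitaries is due to Neidhardt \cite{Ne88}, and the one for polynomials of contractions to Potapov and Sukochev \cite{PoSu12}. Peller \cite{Pe05} extended the first two formulas to Besov classes. In \cite{CLSS19}, \eqref{Kop} was obtained for $C^2$ functions with bounded derivatives such that
\begin{equation}\label{facto}
f^{[2]}(x,y,z)=\langle a(x,y),b(y,z)\rangle,
\end{equation}
where $a$ and $b$ are bounded Borel maps into a separable Hilbert space.

The main result of Chattopadhyay, Coine, Giri and Pradhan \cite[Section 4]{CCGP} is the second order trace formula under \eqref{facto} in all three settings. Continuity of $f''$ is not required for self-adjoint or unitary operators. For a linear path of contractions they assume in addition that the initial contraction is normal or strict, or that $f^{[2]}$ lies in a projective tensor product. Their proofs start from the existence theorems of \cite{Ko84,PoSu12,ChDaPr24,ChPrSk24} and enlarge the class of functions case by case, using the differentiability theorems of \cite{Co22,Co24} and finite-dimensional approximation. The proofs of Koplienko's theorem known to us pass in turn through trace class or finite-dimensional approximations \cite{Ko84,GPS08,ChSi12}.

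This paper does three things.
\begin{enumerate}
\item It proves the second order formulas of \cite[Theorems 4.8, 4.12, 4.14, 4.16, 4.21, 4.22]{CCGP}, including the existence of the spectral shift functions. The only operator-theoretic tools are the spectral theorem, kernels of Hilbert--Schmidt operators, the resolvent identity and Sch\"affer's matrix.
\item It proves the formula along a linear path for every pair of contractions with Hilbert--Schmidt difference, under \eqref{facto}. We have not seen this case in the literature.
\item It derives the modified formulas \cite[Theorems 5.1, 5.3, 5.4]{CCGP} from a single proposition. This part, unlike the first two, uses the deep Schatten estimates and the Taylor expansions that \cite{CCGP} also quotes. We do not reprove those.
\end{enumerate}

Here is the argument for \eqref{Kop}. Let $E_0,E_1$ be the spectral measures of $H_0$ and $H_0+V$. The left side of \eqref{Kop} equals
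\[
\iint f^{[2]}(x,y,x)\,\Tr\big(E_0(dx)\,V\,E_1(dy)\,V\big).
\]
For $x\ne y$, Taylor's formula writes $f^{[2]}(x,y,x)$ as the integral of $f''$ against a non-negative density. The diagonal $x=y$ carries no mass, because $\langle Vv,u\rangle=0$ when $u$ and $v$ are eigenvectors of $H_0$ and $H_0+V$ with the same eigenvalue. Fubini's theorem now produces $\eta$. The empty diagonal also means that $f''$ never has to be approximated.

Most of the ingredients are known. The closest earlier work is that of Dykema and Skripka \cite[Section 9]{DS09}. They integrate splines against a measure built from $E_0$ and $E_1$, and discard its diagonal, to construct Krein's function in a finite von Neumann algebra. They also give spline formulas of higher order in finite dimensions; see \cite{Sk11} for further use of splines. For matrices, the vanishing on the diagonal is part of L\"owner's formula \cite[Section 4]{GPS08}. The proof in \cite{CLSS19} uses a measure averaged along the path $H_0+sV$, and relies on Koplienko's theorem for absolute continuity. The ordering $(0,1,0)$ of the operators and the splitting \eqref{split} appear in \cite{CCGP}. The use of triangular dilations follows \cite{ChPrSk24,CCGP}. What we add is that the two-endpoint measure proves the whole theorem for Hilbert--Schmidt perturbations, and that its diagonal remains empty after dilation, although the two dilations need not have Hilbert--Schmidt difference.

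Section \ref{SecPre} contains lemmas on kernels and divided differences. Section \ref{SecPert} identifies the Taylor remainder. The second order formulas are proved in Section \ref{SecTwo} and the modified ones in Section \ref{SecMod}.

\medskip
\noindent\textbf{Notations and conventions.}
\begin{enumerate}[-]
\item Hilbert spaces are complex and separable. $\Sp^p$ is the Schatten class, with norm $\|\cdot\|_p$.
\item $\Omega$ is $\R$ or the unit circle $\cir$. On $\cir$, derivatives are taken with respect to $z$. We write $D^n(\Omega)$ for the $n$-times differentiable functions with bounded $f^{(n)}$.
\item $\A^n$ is the set of $f$ such that $f,f',\dots,f^{(n)}$ belong to the disk algebra $\A(\D)$. We regard it as a subset of $C^n(\cir)$.
\item $r_\lambda(x)=(\lambda-x)^{-1}$, so that $r_\lambda^{[n]}=r_\lambda\otimes\dots\otimes r_\lambda$.
\item For a path $T(s)$, the $n$-th Taylor remainder is
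\[
f(T(1))-f(T(0))-\sum_{k=1}^{n-1}\frac1{k!}\frac{d^k}{ds^k}\Big|_{s=0}f(T(s)).
\]
It is denoted by $\Rl_n(f,T_0,V)$ if $T(s)=T_0+sV$, and by $\Rm_n(f,T_0,A)$ if $T(s)=e^{isA}T_0$. Differences of unbounded operators are taken on the domain of $T_0$ and extended by continuity.
\end{enumerate}

\section{Preliminaries}\label{SecPre}

\subsection{Multiple operator integrals as integral operators}

Let $N_0,\dots,N_n$ be operators in a Hilbert space $\hilk$, all self-adjoint or all unitary, with spectral measures $E_j$. By the spectral theorem, we can identify $\hilk$ with $L^2(M_j)$, for a finite measure space $M_j$, so that $N_j$ is multiplication by a function $x_j:M_j\to\sigma(N_j)$. A repeated operator is always given the same model.

An operator $X_j\in\Sp^2(\hilk)$, read as a map $L^2(M_j)\to L^2(M_{j-1})$, has a kernel $k_j\in L^2(M_{j-1}\times M_j)$. For a bounded Borel function $\phi$ on the product of the spectra, let $\Gamma^{N_0,\dots,N_n}(\phi)(X_1,\dots,X_n)$ be the operator $L^2(M_n)\to L^2(M_0)$ with kernel
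\[
\int\phi\big(x_0(s_0),\dots,x_n(s_n)\big)\,k_1(s_0,s_1)\cdots k_n(s_{n-1},s_n)\,ds_1\cdots ds_{n-1}.
\]
This kernel is dominated by $\|\phi\|_\infty$ times the kernel of the product of the Hilbert--Schmidt operators with kernels $|k_j|$. The definition and dominated convergence give the following facts.
\begin{enumerate}[(a)]
\item $\|\Gamma(\phi)(X_1,\dots,X_n)\|_2\le\|\phi\|_\infty\|X_1\|_2\cdots\|X_n\|_2$.
\item $\Gamma(g_0\otimes\dots\otimes g_n)(X_1,\dots,X_n)=g_0(N_0)X_1g_1(N_1)\cdots X_ng_n(N_n)$.
\item If $\phi_m\to\phi$ pointwise and boundedly, the corresponding operators converge in $\Sp^2$. If $k_1=0$ a.e.\ on $\{x_0=x_1\}$, convergence is needed only at points whose first two coordinates differ.
\end{enumerate}

The first lemma is the easy implication of \cite[Theorem 6.2]{CLS21}, together with the trace identity of \cite[Proposition 2.5]{CLSS19}. We include the proof.

\begin{lma}\label{LemTrace}
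Let $\phi(x,y,z)=\langle a(x,y),b(y,z)\rangle$, where $a,b$ are bounded Borel maps into a Hilbert space. Let $X,Y\in\Sp^2$ have kernels $k(s,t)$ and $l(t,s)$, with $s\in M_0$ and $t\in M_1$. Then $G=\Gamma^{N_0,N_1,N_0}(\phi)(X,Y)$ is of trace class, and
\[
\Tr G=\iint\phi\big(x_0(s),x_1(t),x_0(s)\big)\,k(s,t)\,l(t,s)\,ds\,dt.
\]
\end{lma}

\begin{proof}
In an orthonormal basis, $\phi=\sum_j a_j(x,y)\overline{b_j(y,z)}$, with uniformly bounded partial sums. Let $X_j$ and $Y_j$ have the kernels $a_j(x_0,x_1)k$ and $\overline{b_j(x_1,x_0)}\,l$. By (c), $G=\sum_jX_jY_j$. Since
\[
\sum_j\|X_j\|_2^2\le\|a\|_\infty^2\|X\|_2^2,\qquad \sum_j\|Y_j\|_2^2\le\|b\|_\infty^2\|Y\|_2^2,
\]
the series converges in $\Sp^1$. The trace of $X_jY_j$ is the integral of the product of the two kernels. Sum over $j$, using dominated convergence.
\end{proof}

\begin{lma}\label{LemDiag}
Let $W\in\Sp^2$ satisfy $E_0(\{\lambda\})WE_1(\{\lambda\})=0$ for every $\lambda$. Then the kernel of $W:L^2(M_1)\to L^2(M_0)$ vanishes a.e.\ on $\{(s,t):x_0(s)=x_1(t)\}$.
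\end{lma}

\begin{proof}
Only countably many level sets of $x_1$ have positive measure. By Fubini's theorem, the set in question is therefore, up to a null set, a countable union of rectangles $\{x_0=\lambda\}\times\{x_1=\lambda\}$. On such a rectangle, the kernel of $W$ is that of $E_0(\{\lambda\})WE_1(\{\lambda\})$.
\end{proof}

\subsection{Divided differences}

At distinct nodes,
\[
f^{[n]}(z_0,\dots,z_n)=\sum_j f(z_j)\prod_{l\ne j}(z_j-z_l)^{-1}.
\]
At repeated nodes $f^{[n]}$ is defined by the usual limits, so $f^{[n]}(z,\dots,z)=f^{(n)}(z)/n!$. We shall use the identity
\begin{equation}\label{dd}
f^{[1]}(x,z)-f^{[1]}(y,z)=(x-y)f^{[2]}(x,y,z).
\end{equation}

\begin{lma}\label{LemHG}
Let $n\ge1$.
\begin{enumerate}[{\normalfont(i)}]
\item $\|f^{[n]}\|_\infty\le c_n\|f^{(n)}\|_\infty$ for $f\in D^n(\Omega)$.
\item Let $\nu$ be a complex Borel measure on $\Omega^{n+1}$ with $|\nu|(\{z_0=z_1\})=0$. Then there is $\eta\in L^1(\Omega)$ such that
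\[
\int f^{[n]}\,d\nu=\int_\Omega f^{(n)}(z)\eta(z)\,dz,\qquad f\in D^n(\Omega).
\]
If $\Omega=\R$ and $\nu\ge0$, then $\eta\ge0$ and $\|\eta\|_1=\|\nu\|/n!$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\Sigma=\{t\in[0,1]^{n+1}:\sum t_j=1\}$, with the measure $dt=dt_1\cdots dt_n$ of mass $1/n!$. On $\R$ we use the Hermite--Genocchi formula \cite[Chapter 4, \S7]{DL93},
\[
f^{[n]}(x)=\int_\Sigma f^{(n)}(t\cdot x)\,dt,\qquad x\in\R^{n+1}.
\]
It is trivial if all nodes agree. Otherwise it needs only that $f^{(n-1)}$ be Lipschitz. This gives (i). It also gives $\int f^{[n]}d\nu=\int f^{(n)}d\mu$, where $\mu$ is the image of $\nu\otimes dt$ under $(x,t)\mapsto t\cdot x$. If $x_0\ne x_1$, the affine map $t\mapsto t\cdot x$ is not constant, so it pulls null sets back to null sets. By Fubini's theorem $\mu$ is absolutely continuous, and (ii) follows.

The circle reduces to the line by the classical M\"obius covariance of divided differences. For $w\in\cir$ put $\gamma(x)=w(x-i)/(x+i)$ and $g(x)=(x+i)^{n-1}f(\gamma(x))$. Since $\gamma(x)-\gamma(y)=2iw(x-y)/((x+i)(y+i))$, we have
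\[
(2iw)^nf^{[n]}(\gamma(x_0),\dots,\gamma(x_n))=g^{[n]}(x_0,\dots,x_n)\prod_j(x_j+i)
\]
at distinct nodes, and then at all nodes by merging them one at a time. Equal nodes give $g^{(n)}(x)=(2iw)^n(x+i)^{-n-1}f^{(n)}(\gamma(x))$. Hence
\[
f^{[n]}(\gamma(x_0),\dots,\gamma(x_n))=\int_\Sigma f^{(n)}(\gamma(t\cdot x))\,\frac{\prod_j(x_j+i)}{(t\cdot x+i)^{n+1}}\,dt.
\]
Given $z\in\cir^{n+1}$, let $w$ be the first $(n+2)$-th root of unity at angular distance at least $\pi/(n+2)$ from every $z_j$. It exists by the pigeonhole principle. The points $x_j=\gamma^{-1}(z_j)$, and hence the fraction above, are then bounded in terms of $n$. The argument for $\R$ now applies on each of the $n+2$ Borel sets where $w$ is constant.
\end{proof}

\begin{lma}\label{LemApprox}
Let $f\in D^2(\Omega)$ have bounded $f'$. There are linear combinations $f_m$ of the $r_\lambda$, $\lambda\notin\Omega$, such that $f_m\to f$ and $f_m'\to f'$ pointwise, with $f_m'$ and $f_m''$ uniformly bounded. If $f\in\A^n$, there are linear combinations of the $r_\lambda$, $|\lambda|>1$, converging to $f$ in $C^n(\cir)$.
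\end{lma}

\begin{proof}
On $\cir$ put $g_m=f$. On $\R$ put $g_m=\chi(\cdot/m)f$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $f$ grows at most linearly, $g_m'$ and $g_m''$ are uniformly bounded. Convolution with a sufficiently concentrated Poisson kernel changes $g_m$ and $g_m'$ by less than $1/m$, and does not increase the supremum of the first two derivatives with respect to arc length. Let $f_m$ be a Riemann sum for this convolution, within $1/m$ of it in the $C^2$ norm. It has the required form, because the Poisson kernels are multiples of $r_{t-i\epsilon}-r_{t+i\epsilon}$ on $\R$ and of $\rho^{-1}r_{w/\rho}-\rho\,r_{\rho w}$ on $\cir$.

For $f\in\A^n$, let $\rho\uparrow1$ and take Riemann sums of $f(\rho z)=\frac1{2\pi i}\int_\cir f(w)(w-\rho z)^{-1}dw$.
\end{proof}

\section{Differentiability of operator functions}\label{SecPert}

\subsection{The three cases}

We consider operators $T_0,T_1$ in $\hilh$ with a common domain and bounded difference $V=T_1-T_0$, of one of the following types:
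\begin{enumerate}
\item[(S)] both are self-adjoint, and $\Omega=\R$;
\item[(U)] both are unitary, and $\Omega=\cir$;
\item[(C)] both are contractions, and $\Omega=\cir$.
\end{enumerate}
In cases (S) and (U), put $\hilk=\hilh$ and $N_j=T_j$. In case (C), put $\hilk=\ell_2(\hilh)\oplus\hilh\oplus\ell_2(\hilh)$ and let $N_j$ be Sch\"affer's unitary dilation \cite{Sc55},
\[
N_j=\begin{bmatrix}S^*&0&0\\ (I-T_jT_j^*)^{1/2}J^*&T_j&0\\ -JT_j^*J^*&J(I-T_j^*T_j)^{1/2}&S\end{bmatrix}.
\]
Here $S$ is the unilateral shift and $J$ embeds $\hilh$ as the first coordinate of $\ell_2(\hilh)$. For $f\in\A(\D)$, the matrix $f(N_j)$ is lower triangular with middle diagonal entry $f(T_j)$.

We write $\pr Y$ for the compression of an operator $Y$ to $\hilh$, and we extend operators on $\hilh$ by zero to $\hilk$. Thus in case (C), $V$ stands for $0\oplus V\oplus0$, and not for $N_1-N_0$.

\begin{lma}\label{LemKey}
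In all three cases, for every $\lambda\in\Omega$,
\[
E_0(\{\lambda\})VE_1(\{\lambda\})=0=E_1(\{\lambda\})VE_0(\{\lambda\}).
\]
\end{lma}

\begin{proof}
Suppose $N_ju=\lambda u$. By normality, $N_j^*u=\bar\lambda u$. In case (C), write $u=(u_-,u_0,u_+)$. These two equations give $S^*u_-=\lambda u_-$ and $S^*u_+=\bar\lambda u_+$. Since $S^*$ has no unimodular eigenvalue, $u_\pm=0$. So in every case $u\in\hilh$, $T_ju=\lambda u$ and $T_j^*u=\bar\lambda u$.

Consequently, if $N_0u=\lambda u$ and $N_1v=\lambda v$, then
\[
\langle Vv,u\rangle=\langle T_1v,u\rangle-\langle v,T_0^*u\rangle=0.
\]
The second equality follows by exchanging the indices.
\end{proof}

\subsection{The second order remainder}

For $V\in\Sp^2$ and $f\in D^2(\Omega)$, set
\[
G_f=\Gamma^{N_0,N_1,N_0}(f^{[2]})(V,V).
\]

\begin{ppsn}\label{PropPert}
Let $V\in\Sp^2$ and $f\in D^2(\Omega)$. In case {\normalfont(S)} assume that $T_0$ or $f'$ is bounded. In case {\normalfont(C)} assume that $f\in\A^2$. Then
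\begin{equation}\label{pert}
f(T_1)-f(T_0)=\pr\Gamma^{N_0,N_0}(f^{[1]})(V)+\pr G_f.
\end{equation}
In case {\normalfont(C)}, the first and third diagonal entries of $G_f$ are zero.
\end{ppsn}

\begin{proof}
Take first $f=r=r_\lambda$, with $|\lambda|>1$ in case (C). By (b), \eqref{pert} is the iterated resolvent identity
\[
r(T_1)-r(T_0)=r(T_0)Vr(T_0)+r(T_0)Vr(T_1)Vr(T_0).
\]
The last assertion holds because $G_r=r(N_0)Vr(N_1)Vr(N_0)$ is a product of lower triangular matrices, one of which is $0\oplus V\oplus0$.

In general we may assume that $f'$ is bounded: if $T_0$ is bounded in case (S), multiply $f$ by a smooth cutoff equal to $1$ near both spectra. Take $f_m$ from Lemma \ref{LemApprox}. The functions $f_m^{[1]}$ and $f_m^{[2]}$ are uniformly bounded by Lemma \ref{LemHG}(i). We have $f_m^{[1]}\to f^{[1]}$ everywhere, and so $f_m^{[2]}\to f^{[2]}$ wherever $x\ne y$, by \eqref{dd}. Lemmas \ref{LemKey} and \ref{LemDiag} allow us to apply (c). Hence $G_{f_m}\to G_f$, and the right side of \eqref{pert} converges in $\Sp^2$. Since $|f_m(x)|\le C(1+|x|)$, the left side converges on each vector in the domain of $T_0$.
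\end{proof}

\begin{crl}\label{CorDer}
Let $T_0$ and $f$ be as in Proposition \ref{PropPert}. Let $T(s)$ be a path of operators of the same type, with $T(s)-T_0=sY+o(s)$ in $\Sp^2$. Then
\[
\frac{d}{ds}\Big|_{s=0}f(T(s))=\pr\Gamma^{N_0,N_0}(f^{[1]})(Y)\quad\text{in }\Sp^2.
\]
In particular, $\Rl_2(f,T_0,V)=\pr G_f$ in cases {\normalfont(S)} and {\normalfont(C)}.
\end{crl}

\begin{proof}
Apply \eqref{pert} to the pair $T_0,T(s)$. By (a), its last term is $O(s^2)$.
\end{proof}

\section{Second order trace formulas}\label{SecTwo}

\subsection{The assumption on the divided difference}

\begin{hyp}\label{Hyp}
The function $f:\Omega\to\C$ is twice differentiable, and \eqref{facto} holds on $\Omega^3$ for some bounded Borel maps $a,b$ from $\Omega^2$ into a separable Hilbert space.
\end{hyp}

Taking $x=y=z$ shows that such an $f$ lies in $D^2(\Omega)$. All four theorems of this section come from the following statement.

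\begin{ppsn}\label{PropMain}
In each of the three cases, let $V\in\Sp^2$. There is $\eta\in L^1(\Omega)$ such that, for every $f$ satisfying Hypothesis \ref{Hyp},
\[
G_f\in\Sp^1(\hilk)\qquad\text{and}\qquad\Tr G_f=\int_\Omega f''(z)\eta(z)\,dz.
\]
In case {\normalfont(S)}, $\eta\ge0$ and $\|\eta\|_1=\frac12\|V\|_2^2$.
\end{ppsn}

\begin{proof}
Let $k(s,t)$ and $l(t,s)$ be the kernels of $V$ from $L^2(M_1)$ to $L^2(M_0)$ and in the opposite direction. Let $\nu$ be the image of the finite measure $k(s,t)l(t,s)\,ds\,dt$ under $(s,t)\mapsto(x_0(s),x_1(t),x_0(s))$. By Lemma \ref{LemTrace}, $G_f\in\Sp^1$ and $\Tr G_f=\int f^{[2]}d\nu$. By Lemmas \ref{LemKey} and \ref{LemDiag}, $|\nu|(\{z_0=z_1\})=0$. Now apply Lemma \ref{LemHG}(ii). In case (S) we have $l(t,s)=\overline{k(s,t)}$, so $\nu$ is non-negative with mass $\|V\|_2^2$.
\end{proof}

\subsection{Koplienko trace formula}

\begin{thm}\label{ThmS}
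Let $H_0$ be self-adjoint and $V=V^*\in\Sp^2(\hilh)$. There is a non-negative $\eta\in L^1(\R)$ with the following property. If $f$ satisfies Hypothesis \ref{Hyp}, and $H_0$ or $f'$ is bounded, then $\Rl_2(f,H_0,V)\in\Sp^1(\hilh)$ and
\[
\Tr\Rl_2(f,H_0,V)=\int_\R f''(x)\eta(x)\,dx.
\]
\end{thm}

\begin{proof}
The remainder equals $G_f$ by Corollary \ref{CorDer}. Apply Proposition \ref{PropMain}.
\end{proof}

\begin{rmrk}
Since $f^{[2]}(x,y,x)=(y-x)^{-2}\int_x^y(y-u)f''(u)\,du$, the proof gives
\[
\eta(u)=\iint\frac{|x_1(t)-u|}{(x_1(t)-x_0(s))^2}\,|k(s,t)|^2\,ds\,dt,
\]
where the integral is over the pairs for which $u$ lies strictly between $x_0(s)$ and $x_1(t)$.
\end{rmrk}

\subsection{Neidhardt trace formula}

We first record an integration by parts. For a complex measure $\mu$ on $\cir$, there are $c\in\C$ and $\zeta\in L^\infty(\cir)$ such that
\begin{equation}\label{parts}
\int_\cir g\,d\mu=c\int_\cir g(z)\bar z\,dz+\int_\cir g'(z)\zeta(z)\,dz,\qquad g\in D^1(\cir).
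\end{equation}
Indeed, choose $c$ so that $\mu-c\bar z\,dz$ has total mass zero. Then integrate $g(x)=g(1)+\int_1^xg'(z)\,dz$ against this measure and use Fubini's theorem.

\begin{thm}\label{ThmU}
Let $U_0$ be unitary and $A=A^*\in\Sp^2(\hilh)$. There are $\xi_1\in\operatorname{span}\{\bar z\}$ and $\xi_2\in L^1(\cir)$ such that, for every $f$ satisfying Hypothesis \ref{Hyp}, $\Rm_2(f,U_0,A)\in\Sp^1(\hilh)$ and
\[
\Tr\Rm_2(f,U_0,A)=\sum_{j=1}^2\int_\cir f^{(j)}(z)\xi_j(z)\,dz.
\]
\end{thm}

\begin{proof}
We are in case (U), with $T_0=U_0$ and $T_1=e^{iA}U_0$. By \eqref{pert} and Corollary \ref{CorDer},
\begin{equation}\label{split}
\Rm_2(f,U_0,A)=G_f+\Gamma^{U_0,U_0}(f^{[1]})(Z),\qquad Z=(e^{iA}-I-iA)U_0\in\Sp^1.
\end{equation}
Proposition \ref{PropMain} handles $G_f$. Write $Z=XY$ with $X,Y\in\Sp^2$, having kernels $k,l$ in the model of $U_0$. The last term of \eqref{split} is $\Gamma^{U_0,U_0,U_0}(\phi)(X,Y)$, where $\phi(x,y,z)=f^{[1]}(x,z)$. By \eqref{dd},
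\[
\phi(x,y,z)=\big\langle (x-y)a(x,y)\oplus1,\ b(y,z)\oplus\overline{f^{[1]}(y,z)}\big\rangle.
\]
So by Lemma \ref{LemTrace} this term is of trace class. Its trace is
\[
\iint f'(x_0(s))\,k(s,t)\,l(t,s)\,ds\,dt=\int_\cir f'\,d\mu,
\]
for a complex measure $\mu$ independent of $f$. Apply \eqref{parts} with $g=f'$.
\end{proof}

\subsection{Contraction case}

\begin{thm}\label{ThmC}
Let $T_0,T_1$ be contractions with $V=T_1-T_0\in\Sp^2(\hilh)$. There is $\eta\in L^1(\cir)$ such that, for every $f\in\A^2$ satisfying Hypothesis \ref{Hyp} on $\cir$, $\Rl_2(f,T_0,V)\in\Sp^1(\hilh)$ and
\[
\Tr\Rl_2(f,T_0,V)=\int_\cir f''(z)\eta(z)\,dz.
\]
\end{thm}

\begin{proof}
By Proposition \ref{PropPert} and Corollary \ref{CorDer}, the diagonal entries of $G_f$ are $0$, $\Rl_2(f,T_0,V)$ and $0$. Apply Proposition \ref{PropMain}.
\end{proof}

\begin{rmrk}
Theorem \ref{ThmC} contains \cite[Theorems 4.16 and 4.21]{CCGP}, where $T_0$ is normal or strict. It also contains \cite[Theorem 4.14]{CCGP}, where $f^{[2]}=\sum_jc_j\,u_j\otimes v_j\otimes w_j$ with summable $c_j\ge0$ and factors in the unit ball of $\A(\D)$. In that case \eqref{facto} holds with $a=(\sqrt{c_j}\,u_j(x)v_j(y))_j$ and $b=(\sqrt{c_j}\,\overline{w_j(z)})_j$.
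\end{rmrk}

A function $f\in D^2(\cir)$ has an absolutely convergent Fourier series. For a contraction $T$ we may therefore set
\[
f(T)=\sum_{k\ge0}\widehat f(k)T^k+\sum_{k\ge1}\widehat f(-k)T^{*k}.
\]

\begin{thm}\label{ThmCM}
Theorem \ref{ThmU} remains true if $U_0$ is replaced by any contraction $T_0$.
\end{thm}

\begin{proof}
We use the reduction of \cite{ChPrSk24}. Let $N_0$ be the dilation of $T_0$ and $B=0\oplus A\oplus0$. The unitary $e^{isB}N_0$ is lower triangular with diagonal $(S^*,e^{isA}T_0,S)$. Hence $f(e^{isB}N_0)$ has diagonal $(f(S^*),f(e^{isA}T_0),f(S))$. The outer entries do not depend on $s$, so $\Rm_2(f,N_0,B)$ has diagonal $(0,\Rm_2(f,T_0,A),0)$. Apply Theorem \ref{ThmU} to $N_0$ and $B$.
\end{proof}

\section{Modified trace formulas}\label{SecMod}

Nothing in this section is needed above. By (b), (c) and the monotone class theorem, our $\Gamma$ agrees with the multiple operator integral of \cite{CLS21}, which is the one used in \cite{Co22,Co24}. We quote the following estimate from \cite[Theorem 2.7]{Co22} and \cite[Theorem 3.3]{Co24}. It rests on the work of Potapov, Skripka and Sukochev \cite{PSS13}.

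\begin{thm}\label{ThmEst}
Let $1<r,p_1,\dots,p_n<\infty$ with $1/r=\sum1/p_j$. Let $N_0,\dots,N_n$ be unitary, or let them be self-adjoint and $p_1=\dots=p_n$. For $f\in D^n(\Omega)$, the map $\Gamma^{N_0,\dots,N_n}(f^{[n]})$ extends by continuity to a map $\Sp^{p_1}\times\dots\times\Sp^{p_n}\to\Sp^r$ of norm at most $c\|f^{(n)}\|_\infty$. The constant $c$ depends only on the exponents.
\end{thm}

Unless stated otherwise, $1\le n<p<\infty$ and $n/p+1/q=1$.

\begin{ppsn}\label{PropMod}
In each of the three cases, let $V,Y_2,\dots,Y_n\in\Sp^p$ and $X\in\Sp^q$. There is $\eta\in L^1(\Omega)$ such that, for all $f\in D^n(\Omega)$,
\[
\Lambda(f):=\Tr\big\{\Gamma^{N_1,N_0,\dots,N_0}(f^{[n]})(V,Y_2,\dots,Y_n)\,X\big\}=\int_\Omega f^{(n)}(z)\eta(z)\,dz,
\]
and $\|\eta\|_1\le c_{p,n}\|V\|_p\|Y_2\|_p\cdots\|Y_n\|_p\|X\|_q$.
\end{ppsn}

\begin{proof}
Let $\mathcal L$ be the space of functionals $L(f)=\int_\Omega f^{(n)}\eta\,dz$ on $D^n(\Omega)$, with $\eta\in L^1$. Give it the norm $\|L\|=\sup\{|L(f)|:\|f^{(n)}\|_\infty\le1\}$. We recall the standard reason why $\mathcal L$ is complete. On $\R$, $\|L\|=\|\eta\|_1$. On $\cir$, a continuous $g$ is an $n$-th derivative exactly when $\widehat g(-1)=\dots=\widehat g(-n)=0$. Subtracting a polynomial from $\eta$, we can arrange that $\widehat\eta(0)=\dots=\widehat\eta(n-1)=0$ without changing $L$. Deleting those $n$ Fourier modes from an arbitrary $g\in C(\cir)$ then leaves $\int g\eta\,dz$ unchanged. Hence $\|L\|\le\|\eta\|_1\le(n+1)\|L\|$, and completeness follows.

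Choose an orthonormal basis of $\hilk$ made of bases of the eigenspaces of $N_0$ and of their joint orthogonal complement. The projections $Q_m$ onto its first $m$ vectors commute with every $E_0(\{\lambda\})$. Define $\Lambda_m$ like $\Lambda$, using $VQ_m$, $Y_jQ_m$ and $XQ_m$. By Theorem \ref{ThmEst} and H\"older's inequality, $\|\Lambda_m-\Lambda\|\to0$.

These operators have finite rank, so they have kernels $k_1,\dots,k_{n+1}$. Therefore $\Lambda_m(f)=\int f^{[n]}d\nu$, where $\nu$ is the image in $\Omega^{n+1}$ of the finite measure
\[
k_1(s_0,s_1)\cdots k_n(s_{n-1},s_n)\,k_{n+1}(s_n,s_0)\,ds_0\cdots ds_n.
\]
By Lemma \ref{LemKey}, $E_1(\{\lambda\})VQ_mE_0(\{\lambda\})=0$ for all $\lambda$. Lemmas \ref{LemDiag} and \ref{LemHG}(ii) now show that $\Lambda_m\in\mathcal L$. Hence $\Lambda\in\mathcal L$, and Theorem \ref{ThmEst} bounds its norm.
\end{proof}

\subsection{Self-adjoint case}

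Let $H_0$ be self-adjoint, $V=V^*\in\Sp^p$ and $f\in D^n(\R)$. If $H_0$ is bounded, or if $f',\dots,f^{(n-1)}$ are bounded, then by \cite[Propositions 2.8 and 3.3]{Co22}
\begin{equation}\label{TaylorS}
\Rl_n(f,H_0,V)=\Gamma^{H_0+V,H_0,\dots,H_0}(f^{[n]})(V,\dots,V).
\end{equation}

\begin{thm}
Let $H_0$ be self-adjoint, $V=V^*\in\Sp^p$ and $X\in\Sp^q$. There is $\eta_n\in L^1(\R)$, with $\|\eta_n\|_1\le c_{p,n}\|V\|_p^n\|X\|_q$, such that for all $f\in D^n(\R)$,
\[
\Tr\big\{\Gamma^{H_0+V,H_0,\dots,H_0}(f^{[n]})(V,\dots,V)\,X\big\}=\int_\R f^{(n)}(x)\eta_n(x)\,dx.
\]
If $H_0$ is bounded, or if $f',\dots,f^{(n-1)}$ are bounded, the left side equals $\Tr\{\Rl_n(f,H_0,V)X\}$.
\end{thm}

\begin{proof}
Take $Y_j=V$ in Proposition \ref{PropMod} and use \eqref{TaylorS}.
\end{proof}

\subsection{Unitary case}

Let $U_0$ be unitary, $A=A^*\in\Sp^p$, $U_1=e^{iA}U_0$ and $V_l=(iA)^lU_0/l!$. For $f\in D^n(\cir)$, the Taylor expansion of \cite[Section 5]{Co24} reads
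\begin{equation}\label{TaylorU}
\Rm_n(f,U_0,A)=\sum_{k=1}^n\ \sum_{\substack{l_1,\dots,l_k\ge1\\ l_1+\dots+l_k=n}}\Gamma^{U_1,U_0,\dots,U_0}(f^{[k]})\Big(\sum_{l\ge l_1}V_l,V_{l_2},\dots,V_{l_k}\Big).
\end{equation}

\begin{thm}
Let $U_0$ be unitary, $A=A^*\in\Sp^p$ and $X\in\Sp^q$. There are constants $\xi_1,\dots,\xi_{n-1}$ and a function $\xi_n\in L^1([0,2\pi])$ such that, for all $f\in D^n(\cir)$,
\[
\Tr\{\Rm_n(f,U_0,A)X\}=\sum_{k=1}^n\int_0^{2\pi}f^{(k)}(e^{it})\xi_k(t)\,dt.
\]
If $\widehat f(1)=\dots=\widehat f(n-1)=0$, only the term $k=n$ remains.
\end{thm}

\begin{proof}
Multiply \eqref{TaylorU} by $X$ and take traces. The term $k=n$ is covered by Proposition \ref{PropMod}, with $V=U_1-U_0$ and $Y_j=iAU_0$. A term with $k<n$ is bounded by $C\|f^{(k)}\|_\infty$, by Theorem \ref{ThmEst} with $p_j=p/l_j$. As $f^{(k)}$ is continuous, the Hahn--Banach and Riesz theorems write this term as $\int f^{(k)}d\mu$, with $\mu$ independent of $f$. Apply \eqref{parts} $n-k$ times. The last assertion follows from $\int_0^{2\pi}f^{(k)}(e^{it})\,dt=2\pi k!\,\widehat f(k)$.
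\end{proof}

\subsection{Contraction case}

The next lemma recovers \cite[Theorem 3.6]{CCGP}.

\begin{lma}\label{LemDiffC}
Let $1<p<\infty$ and $f\in\A^n$. Let $T_0,T_1$ be contractions with $V=T_1-T_0\in\Sp^p$, and let $N_s$ be the dilation of $T_s=T_0+sV$. Then $\varphi(s)=f(T_s)-f(T_0)$ belongs to $C^n([0,1];\Sp^p)$, and
\begin{align*}
\varphi^{(k)}(s)&=k!\,\pr\Gamma^{N_s,\dots,N_s}(f^{[k]})(V,\dots,V),\qquad1\le k\le n,\\
\Rl_n(f,T_0,V)&=\pr\Gamma^{N_1,N_0,\dots,N_0}(f^{[n]})(V,\dots,V).
\end{align*}
\end{lma}

\begin{proof}
For $f=r_\lambda$ with $|\lambda|>1$, both formulas follow by iterating the resolvent identity. In general, take $f_m\to f$ in $C^n(\cir)$ as in Lemma \ref{LemApprox}. By Theorem \ref{ThmEst} with $p_j=kp$, and since $\|V\|_{kp}\le\|V\|_p$, the right sides converge in $\Sp^p$, uniformly in $s$. The corresponding $\varphi_m$ vanish at $0$, so they converge in $C^n([0,1];\Sp^p)$. Their limit is $\varphi$, because $f_m(T_s)\to f(T_s)$ in norm.
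\end{proof}

\begin{thm}
Let $T_0,T_1$ be contractions with $V=T_1-T_0\in\Sp^p$, and let $X\in\Sp^q$. There is $\zeta_n\in L^1(\cir)$ such that
\[
\Tr\{\Rl_n(f,T_0,V)X\}=\int_\cir f^{(n)}(z)\zeta_n(z)\,dz,\qquad f\in\A^n.
\]
\end{thm}

\begin{proof}
Since $X$ is extended by zero, $\Tr\{(\pr Y)X\}=\Tr\{YX\}$ for $Y\in\Sp^{p/n}(\hilk)$. Combine Lemma \ref{LemDiffC} with Proposition \ref{PropMod}.
\end{proof}

\end{document}
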